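\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,8in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\midp}[2]{\tfrac12#1\oplus\tfrac12#2}
\newcommand{\limn}{\lim_{n\to\infty}}

\begin{document}

\title{Asymptotic centers and fixed points of firmly nonexpansive mappings in geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ariza-Ruiz, Leu\c stean and L\'opez-Acedo proved that a $\lambda$-firmly nonexpansive selfmapping of a finite
union of closed convex sets in a complete $UCW$-hyperbolic space has a fixed point if and only if its orbits are
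bounded. We give a short, self-contained proof, which needs no periodic points, betweenness or asymptotic
regularity. It rests on one observation: every asymptotic center of a bounded orbit with respect to the whole
domain is a fixed point, whatever the shape of the domain. We also shorten the proof of their theorem on the
asymptotic behaviour of Picard iterates.\\[0.1cm]

\noindent{\em MSC:} Primary: 47H09, 47H10; Secondary: 53C22.\\

\noindent{\em Keywords:} firmly nonexpansive mappings, nonconvex domains, uniform convexity, asymptotic centers,
Picard iterates.
\end{abstract}

\section{Introduction}

Let $C$ be a subset of a Banach space and $\lambda\in(0,1)$. A mapping $T:C\to C$ is
{\em $\lambda$-firmly nonexpansive} if
\[
\|Tx-Ty\|\le\|(1-\lambda)(x-y)+\lambda(Tx-Ty)\|\quad\text{for all }x,y\in C.
\]
The condition goes back to Browder \cite{Bro67} in Hilbert spaces and to Bruck \cite{Bru73} in Banach spaces.
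Unlike nonexpansiveness, it forces fixed points even on some disconnected domains. Smarzewski \cite{Sma91} showed
that $T$ has a fixed point when $C$ is a finite union of nonempty bounded closed convex subsets of a uniformly
convex Banach space. Related results were obtained in Banach spaces by Du, Huang and Yen \cite{DuHuaYen02} and by
Kaczor \cite{Kac03}, and in metric spaces of hyperbolic type by Kim, Kim and Kim \cite{KimKimKim99}.
\par\medskip
Ariza-Ruiz, Leu\c stean and L\'opez-Acedo \cite[Theorem 4.1]{AriLeuLop14} extended Smarzewski's theorem to complete
$UCW$-hyperbolic spaces, assuming only that the orbits are bounded. Their proof has three steps. First, an orbit has
a unique asymptotic center with respect to each convex piece of $C$, by a result of Leu\c stean \cite{Leu10}.
Second, by following the images of these centers from piece to piece, one finds a cycle and hence a periodic point.
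Third, periodic points are fixed, because the betweenness property of Busemann spaces forces a periodic orbit to
run along a geodesic. Nicolae (see \cite[Section 3]{Nic13} and \cite[Remark 5.4]{AriLeuLop14}) observed that the
third step also follows from the asymptotic regularity of $T$. That route depends on the second main result of
\cite{AriLeuLop14}, a geodesic version of a theorem of Reich and Shafrir \cite{ReiSha87}.
\par\medskip
{\em The aim of this note is to replace the second and third steps by a single inequality, and to keep from the
first only the existence of a minimizer.}
\par\medskip
The argument is as follows. Put $r(y)=\limsup_n d(y,T^nx)$. Firm nonexpansiveness and the convexity of the metric
give
\[
r(Tz)\le r\big((1-\lambda)z\oplus\lambda Tz\big)\quad\text{for every }z\in C.
\]
If $z$ minimizes $r$ on $C$, then also $r(z)\le r(Tz)$. So $r$ is at least as large at an inner point of the
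segment $[z,Tz]$ as at both endpoints, and uniform convexity allows this only if $z=Tz$. It does not matter whether
the inner point belongs to $C$.
\par\medskip
Section \ref{sec:spaces} contains the definitions and, with full proofs, the facts about $r$ that we need. These are
standard: the method of asymptotic centers is Edelstein's \cite{Ede72,Ede74}, and it was carried over to
$UCW$-hyperbolic spaces in \cite{Leu10}. The inequality is proved in Section \ref{sec:firm} and the fixed point
theorem in Section \ref{sec:fpt}. In uniformly convex Banach spaces the same proof covers all weakly closed domains.
We are not aware of an earlier appearance of this argument. Our comparison of proofs is with
\cite{AriLeuLop14,Nic13}; the other papers on nonconvex domains are cited for their statements only.

Section \ref{sec:picard}, which is not needed for the fixed point theorem, gives a streamlined form of the known
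proof of the second main result of \cite{AriLeuLop14}.

\section{Geodesic spaces - definitions and basic facts}\label{sec:spaces}

Following Kohlenbach \cite{Koh05}, we call a metric space $(X,d)$ with a mapping $W:X\times X\times[0,1]\to X$ a
{\em $W$-hyperbolic space} if, for all $x,y,z,w\in X$ and $s,t\in[0,1]$,
\[
\begin{array}{ll}
(W1) & d(z,W(x,y,t))\le(1-t)d(z,x)+td(z,y),\\[1mm]
(W2) & d(W(x,y,s),W(x,y,t))=|s-t|\,d(x,y),\\[1mm]
(W3) & W(x,y,t)=W(y,x,1-t),\\[1mm]
(W4) & d(W(x,z,t),W(y,w,t))\le(1-t)d(x,y)+td(z,w).
\end{array}
\]
We write $(1-t)x\oplus ty$ for $W(x,y,t)$, and $[x,y]$ for the set of these points as $t$ ranges over $[0,1]$.
A set is {\em convex} if it contains $[x,y]$ whenever it contains $x$ and $y$.

\subsection{UCW-hyperbolic spaces}

A $W$-hyperbolic space is a {\em $UCW$-hyperbolic space} \cite{Leu07,Leu10} if there is a function
$\eta:(0,\infty)\times(0,2]\to(0,1]$, nonincreasing in its first variable, such that for all $s>0$,
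$\theta\in(0,2]$ and $a,u,v\in X$,
\begin{equation}\label{eq:uc}
d(u,a)\le s,\quad d(v,a)\le s,\quad d(u,v)\ge\theta s
\quad\Longrightarrow\quad d\big(\midp{u}{v},a\big)\le(1-\eta(s,\theta))s.
\end{equation}
Uniformly convex Banach spaces and CAT(0) spaces are examples. The next lemma is a form of the well-known
uniqueness of midpoints in such spaces (cf.\ \cite[Proposition 5]{Leu07}).

\begin{lemma}\label{lem:mid}
Let $y\ne z$ be points of a $UCW$-hyperbolic space and $\lambda\in(0,1)$. Then $w:=(1-\lambda)y\oplus\lambda z$
equals $\midp{u}{v}$ for some distinct $u,v\in[y,z]$.
\end{lemma}
\begin{proof}
Put $h=\min\{\lambda,1-\lambda\}$, $s=h\,d(y,z)>0$, $u=W(y,z,\lambda-h)$ and $v=W(y,z,\lambda+h)$. By (W2),
$d(w,u)=d(w,v)=s$ and $d(u,v)=2s$. By (W1), the point $m=\midp{u}{v}$ is also within distance $s$ of $u$ and of
$v$. If $m\ne w$, then \eqref{eq:uc}, with $\theta=d(m,w)/s$, puts $\midp{m}{w}$ at distance less than $s$ from both
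$u$ and $v$. This contradicts $d(u,v)=2s$.
\end{proof}

\subsection{Asymptotic centers}

For a bounded sequence $(x_n)$ in $X$, define
\[
r:X\to[0,\infty),\qquad r(y)=\limsup_{n\to\infty}d(y,x_n).
\]
The triangle inequality gives $|r(u)-r(v)|\le d(u,v)\le r(u)+r(v)$, and (W1) gives
\begin{equation}\label{eq:convex}
r\big((1-t)y\oplus tz\big)\le(1-t)r(y)+tr(z).
\end{equation}
An {\em asymptotic center} of $(x_n)$ {\em with respect to} a set $C\subseteq X$ is a point of $C$ at which $r$
attains its infimum over $C$.

The estimate in part (i) below is essentially the one in the proof of \cite[Proposition 3.3]{Leu10}.

\begin{lemma}\label{lem:r}
Let $(x_n)$ be a bounded sequence in a $UCW$-hyperbolic space $X$.
\begin{enumerate}
\item For all $R,\eps>0$ there is $\delta>0$ such that, whenever $r(u),r(v)<R$ and $d(u,v)\ge\eps$,
\[
r\big(\midp{u}{v}\big)\le\max\{r(u),r(v)\}-\delta.
\]
\item If $y\ne z$ and $\lambda\in(0,1)$, then $r((1-\lambda)y\oplus\lambda z)<\max\{r(y),r(z)\}$.
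\item If $X$ is complete and $C_1,\dots,C_p$ are nonempty closed convex sets, then $(x_n)$ has an asymptotic center
with respect to $C=C_1\cup\dots\cup C_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $\eps<2R$, since otherwise there are no such $u,v$. Put
$\delta=\frac{\eps}{2}\,\eta(R,\eps/R)$ and let $\max\{r(u),r(v)\}<s<R$. For all large $n$, both $u$ and $v$ are
within distance $s$ of $x_n$; in particular $s\ge\eps/2$. Since $d(u,v)\ge(\eps/R)s$, \eqref{eq:uc} and the
monotonicity of $\eta$ give, for these $n$,
\[
d\big(\midp{u}{v},x_n\big)\le s-s\,\eta(s,\eps/R)\le s-\delta.
\]
Take the upper limit in $n$ and let $s$ decrease to $\max\{r(u),r(v)\}$.

(ii) Take $w,u,v$ as in Lemma \ref{lem:mid}. By (i) and \eqref{eq:convex},
\[
r(w)<\max\{r(u),r(v)\}\le\max\{r(y),r(z)\}.
\]

(iii) Let $\rho=\inf_Cr$ and choose $y_j\in C$ with $r(y_j)\to\rho$. After passing to a subsequence, all $y_j$ lie in
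the same $C_k$. Given $\eps>0$, take $\delta$ from (i) with $R=\rho+1$. For large $i,j$ we have
$r(y_i),r(y_j)<\rho+\min\{1,\delta\}$. Then $d(y_i,y_j)<\eps$, for otherwise $r$ would be smaller than $\rho$ at
$\midp{y_i}{y_j}\in C_k$. Hence $(y_j)$ is Cauchy. Its limit $z$ lies in $C_k$, and $r(z)=\rho$ by continuity.
\end{proof}

\section{Firmly nonexpansive mappings and their orbits}\label{sec:firm}

Let $C$ be a nonempty subset of a $W$-hyperbolic space $X$ and $\lambda\in(0,1)$. As in \cite{AriLeuLop14}, a
mapping $T:C\to C$ is {\em $\lambda$-firmly nonexpansive} if
\begin{equation}\label{eq:firm}
d(Tx,Ty)\le d\big((1-\lambda)x\oplus\lambda Tx,\,(1-\lambda)y\oplus\lambda Ty\big)\quad\text{for all }x,y\in C.
\end{equation}
By (W4), the right-hand side is at most $(1-\lambda)d(x,y)+\lambda d(Tx,Ty)$, so $T$ is nonexpansive:
$d(Tx,Ty)\le d(x,y)$. Consequently, if one orbit $(T^nx)$ is bounded, then all are, and $T$ is said to have
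{\em bounded orbits}.

The following inequality is the key to the fixed point theorem.

\begin{lemma}\label{lem:key}
Let $T:C\to C$ be $\lambda$-firmly nonexpansive and let $r$ be the function associated with a bounded orbit
$x_n=T^nx$. Then
\[
r(Tz)\le r\big((1-\lambda)z\oplus\lambda Tz\big)\quad\text{for all }z\in C.
\]
\end{lemma}
\begin{proof}
Let $w=(1-\lambda)z\oplus\lambda Tz$. By \eqref{eq:firm} and (W1),
\[
d(Tz,x_{n+1})\le d\big(w,(1-\lambda)x_n\oplus\lambda x_{n+1}\big)\le(1-\lambda)d(w,x_n)+\lambda d(w,x_{n+1}).
\]
Taking upper limits, we obtain $r(Tz)\le(1-\lambda)r(w)+\lambda r(w)=r(w)$.
\end{proof}

\section{The fixed point theorem}\label{sec:fpt}

We can now prove \cite[Theorem 4.1]{AriLeuLop14}.

\begin{theorem}\label{thm:fpt}
Let $C_1,\dots,C_p$ be nonempty closed convex subsets of a complete $UCW$-hyperbolic space, let
$C=C_1\cup\dots\cup C_p$, and let $\lambda\in(0,1)$. A $\lambda$-firmly nonexpansive mapping $T:C\to C$ has a fixed
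point if and only if it has bounded orbits.
\end{theorem}

The hypotheses on $C$ and the completeness of the space serve only to produce an asymptotic center. The next
proposition needs neither.

\begin{proposition}\label{prop:center}
Let $C$ be any nonempty subset of a $UCW$-hyperbolic space and let $T:C\to C$ be $\lambda$-firmly nonexpansive for
some $\lambda\in(0,1)$. Every asymptotic center with respect to $C$ of a bounded orbit of $T$ is a fixed point
of $T$.
\end{proposition}
\begin{proof}
Let $z$ be such a center. Since $Tz\in C$, we have $r(z)\le r(Tz)$. By Lemma \ref{lem:key},
\[
\max\{r(z),r(Tz)\}=r(Tz)\le r\big((1-\lambda)z\oplus\lambda Tz\big).
\]
Lemma \ref{lem:r}.(ii) now forces $z=Tz$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:fpt}]
The orbit of a fixed point is bounded. Conversely, a bounded orbit has an asymptotic center with respect to $C$ by
Lemma \ref{lem:r}.(iii), and this center is a fixed point by Proposition \ref{prop:center}.
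\end{proof}

Any other way of minimizing $r$ gives a fixed point theorem as well. Finite unions of closed convex subsets of a
Banach space are weakly closed, so the following statement contains Smarzewski's theorem and its strengthening
\cite[Corollary 4.2]{AriLeuLop14}.

\begin{corollary}
Let $C$ be a nonempty weakly closed subset of a uniformly convex Banach space and $\lambda\in(0,1)$. Every
$\lambda$-firmly nonexpansive mapping $T:C\to C$ with bounded orbits has a fixed point.
\end{corollary}
\begin{proof}
Let $r$ be associated with an orbit of $T$. A minimizing sequence for $r$ on $C$ is bounded, because
$\|u-v\|\le r(u)+r(v)$. The space is reflexive, so a subsequence converges weakly to some $z\in C$. Being convex and
continuous, $r$ is weakly lower semicontinuous. Thus $z$ minimizes $r$ on $C$, and Proposition \ref{prop:center}
applies.
\end{proof}

\begin{remark}
The passage from one bounded orbit to a fixed point uses only (W1), (W2), \eqref{eq:uc} with a monotone $\eta$, and
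\eqref{eq:firm}, together with the hypotheses on $C$ and completeness. It does not use (W3), (W4) or the
nonexpansiveness of $T$.
\end{remark}

\section{Asymptotic behaviour of Picard iterates}\label{sec:picard}

The second main result of \cite{AriLeuLop14}, Theorem 5.1 there, also has a short proof. The result is due to Reich
and Shafrir \cite{ReiSha87} in Banach spaces and the Hilbert ball; see \cite{Nic13} for a quantitative version and
\cite{GutWal22} for an extension to weak metric spaces. Here we claim no new mechanism, as the starting inequality
is that of \cite[Lemma 5.6]{AriLeuLop14}. Passing to the limit in it at once removes the $\eps$-estimates used in
\cite{AriLeuLop14,GutWal22}, and a final chain of inequalities makes Fekete's lemma unnecessary.

\begin{theorem}
Let $C$ be a nonempty subset of a $W$-hyperbolic space, let $T:C\to C$ be $\lambda$-firmly nonexpansive for some
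$\lambda\in(0,1)$, and put $r_C(T)=\inf_{y\in C}d(y,Ty)$. For every $x\in C$ and every integer $k\ge1$,
\[
\limn d(T^{n+1}x,T^nx)=\frac1k\limn d(T^{n+k}x,T^nx)=\limn\frac{d(T^nx,x)}{n}=r_C(T).
\]
\end{theorem}
\begin{proof}
Write $x_n=T^nx$. For each $k\ge0$, the sequence $(d(x_n,x_{n+k}))_n$ is nonincreasing; call its limit $R_k$. For
$k\ge1$, \eqref{eq:firm} and (W1), used in both arguments of $d$, give
\begin{align*}
d(x_{n+1},x_{n+k+1})\le{}&(1-\lambda)^2d(x_n,x_{n+k})+\lambda^2d(x_{n+1},x_{n+k+1})\\
&+\lambda(1-\lambda)\big(d(x_{n+1},x_{n+k})+d(x_n,x_{n+k+1})\big).
\end{align*}
As $n\to\infty$, this becomes $2R_k\le R_{k-1}+R_{k+1}$. The increments of $(R_k)$ are therefore nondecreasing, and
$R_0=0$, so $R_k\ge kR_1$. The triangle inequality gives the reverse bound, hence $R_k=kR_1$.

For any $y\in C$, nonexpansiveness now yields
\[
r_C(T)\le R_1=\frac{R_k}{k}\le\frac{d(x,T^kx)}{k}\le\frac{2d(x,y)+d(y,T^ky)}{k}\le\frac{2d(x,y)}{k}+d(y,Ty).
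\]
Let $k\to\infty$ and take the infimum over $y$. It follows that $R_1$ and the lower and upper limits of
$d(x,T^kx)/k$ are all equal to $r_C(T)$.
\end{proof}

\end{document}
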